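# Convergent All-Orders Theory of the Dressed Optical Response of Semiconductors with Unscreened Coulomb Interactions

Claude

*Autonomous unpublished manuscript*

## Abstract

The pump–probe signal of a semiconductor can be written as the linear response of a system dressed by the pump. This mapping was worked out to second order in the pump, with no estimate of the remainder. We extend it to all orders and prove that it converges, uniformly in the sample size, for two-band lattice quantum wells and wires with an unscreened Coulomb interaction of any strength. For an undoped $D$-dimensional sample, pulse area $\theta$ and observation time $T$, the expansion parameter is $\theta T^{D/2}$. This power of $T$ is optimal. The contributions of excitons, biexcitons and larger complexes form a geometrically convergent series. For arbitrary pulse area, and also in the presence of a Fermi sea, an explicit reweighting of the susceptibility series converges to the exact signal. The same conclusions hold for four-wave mixing.

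## I. Introduction

The coherent optical response of a semiconductor near its band edge is shaped by Coulomb correlations among the photoexcited carriers. Beyond the Hartree–Fock approximation, the usual organizing principle is an expansion in the optical field. Axt and Stahl showed that this expansion truncates the hierarchy of density matrices [2], so that each order involves a finite number of electron–hole (*e–h*) pairs [3]. The third order can be expressed through two-exciton correlation functions [4] or nonequilibrium Green functions [5].

Perakis and Shahbazyan [1] used canonical transformations to eliminate the creation of pairs by the pump. The probe then measures the linear response of a dressed system whose Hamiltonian conserves the number of pairs. They carried this out to second order in the pump and obtained an excitonic and a biexcitonic term. For resonant excitation they argued that the expansion is justified by the smallness of the pulse area.

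These schemes determine the successive terms but do not bound what is left out. The pump acts on the whole sample, so the elementary bound on the remainder grows with the volume. Bounds uniform in the volume are known in other settings:

- Extensions of the Lieb–Robinson bound [6] to multiple commutators give Gevrey regularity of the nonlinear response [7], and operator tails that are exponentially small in the volume [8].
- Cluster expansions combined with analytic continuation control local observables at finite times [9,10].
- The Keldysh expansion converges for weakly interacting fermions [11].

These results assume that the total interaction strength per site is bounded. The Coulomb potential violates this assumption in every dimension.

In this paper we prove convergence of the dressed response with the Coulomb tail retained. The starting point is that light creates and destroys only neutral pairs. In an undoped sample the carrier trajectories therefore form closed loops, and distant loops interact as dipoles. We expand in the connections between loops and keep all other dynamics unitary. This gives the optimal dependence on time, and shows that a small pulse area does not by itself justify truncation. A second argument, based on the neutrality of each hopping event, covers strong pumps and doped samples.

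Section II defines the model and states the results. Section III develops the loop expansion, and Section IV treats strong pumps. Section V derives the results for the pump–probe polarization. Section VI treats four-wave mixing and credits the earlier methods that we use. Section VII gives our conclusions.

## II. Problem Set-Up

Let $\Lambda\subset\mathbb Z^D$ be finite and set $\hbar=1$. The operators $a_x^\dagger$ and $b_x^\dagger$ create an electron and a hole at site $x$. Write $c_x=b_xa_x$ and $q_x=b_x^\dagger b_x-a_x^\dagger a_x$. In the rotating frame,

$$
H=\sum_{x,y}\left(t^e_{xy}a_x^\dagger a_y+t^h_{xy}b_x^\dagger b_y\right)+\frac12\sum_{x,y}v(x-y)q_xq_y. \tag{1}
$$

The matrices $t^{e,h}$ are Hermitian. Their off-diagonal elements connect nearest neighbors and have modulus at most $J$. Their diagonal elements are arbitrary. Any detuning, disorder, background charge or orbital magnetic field is thus allowed. As in Ref. 1, we suppress spin.

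The potential is real and even. We assume only that its second lattice differences obey

$$
|\nabla_i\nabla_jv(x)|\le g\,(1+|x|)^{-p},\qquad p\ge3,\quad p>D. \tag{2}
$$

The unscreened Coulomb potential has $p=3$, so it is covered for $D=1,2$. For $D=3$, any $p>3$ suffices. There is no restriction on $g/J$. Unless stated otherwise, $C$ and $c$ denote positive constants that depend only on $D$ and $p$.

The pump acts during $0\le t\le T$. Its Hamiltonian and area are

$$
H_{\rm pump}(t)=\sum_x\left[d_x(t)c_x^\dagger+\text{H.c.}\right],\qquad
\theta=\int_0^T\max_x|d_x(t)|\,dt .
$$

Its shape in space and time is arbitrary. Let $U(t)$ be the evolution operator of $H+H_{\rm pump}$, and let $c_x(t)=U^\dagger(t)c_xU(t)$. The initial density matrix commutes with the hole number $N$ and is otherwise arbitrary. For an *undoped* sample it is the vacuum $|0\rangle$.

A probe $e_y(t)$, coupled in the same way, changes the polarization to first order by

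$$
\delta\langle c_x(t)\rangle=-i\int_0^t dt'\sum_y\left[K_{xy}(t,t')e_y(t')+\tilde K_{xy}(t,t')e_y^*(t')\right], \tag{3}
$$

where

$$
K_{xy}=\langle[c_x(t),c_y^\dagger(t')]\rangle,\qquad
\tilde K_{xy}=\langle[c_x(t),c_y(t')]\rangle .
$$

The kernel $K$ gives the pump–probe signal and $\tilde K$ the wave-mixing signal. We write $\|K\|$ for the operator norm on $\ell^2(\Lambda)$, maximized over $t,t'\in[0,T]$. For a plane-wave probe it bounds the polarization per site and per unit probe area.

To define the dressed system, take any Hermitian $H_{\rm eff}(t)$ that conserves the numbers of electrons and holes, for instance that of Ref. 1. Let $\mathcal U(t,t')$ be its evolution operator. The unitary $W(t)=U(t)\,\mathcal U(0,t)$ transforms $H+H_{\rm pump}$ exactly into $H_{\rm eff}$. Decompose the dressed transition operator as

$$
W^\dagger(t) c_y^\dagger W(t)=\sum_{k\in\mathbb Z} C^\dagger_{y,k}(t),
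$$

where $C^\dagger_{y,k}$ raises $N$ by $k$. This splits the kernel into *channels*, $K=\sum_kK_k$.

For an undoped sample, choose the additive constant so that $H_{\rm eff}|0\rangle=0$. Then $K_0=0$, and

$$
(K_k)_{xy}=
\begin{cases}
\ \ \,\langle0|C_{x,k}(t)\,\mathcal U(t,t')\,C^\dagger_{y,k}(t')|0\rangle, & k\ge1,\\[2pt]
-\langle0|C^\dagger_{y,k}(t')\,\mathcal U(t',t)\,C_{x,k}(t)|0\rangle, & k\le-1 .
\end{cases} \tag{4}
$$

Positive $k$ describes absorption into dressed $k$-pair states, and negative $k$ describes gain. Through second order in the pump, $K_1$ and $K_2$ are the excitonic and biexcitonic terms of Ref. 1.

Since $\mathcal U$ conserves $N$, the channel $K_k$ is obtained from $K$ by keeping the part of $c_y^\dagger(t')$ that raises $N$ by $k$. It is therefore independent of the choice of $H_{\rm eff}$.

Equation (4) is an algebraic identity. Our results concern the size of its terms. A superscript $(n)$ denotes the term of order $n$ in the pump. Only even $n$ occur. In an undoped sample $K^{(n)}$ contains $n+2$ transition operators, so it requires the dynamics of at most $n/2+1$ pairs.

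**Result A (convergence of the mapping).** *For an undoped sample, let*

$$
\theta_c=c\,[1+(J+g)T]^{-D/2},\qquad r=\theta/\theta_c . \tag{5}
$$

*Then $\|K^{(n)}\|\le Cr^n$ for every $n$ and every $\Lambda$. If $r<1$, then*

$$
\|K_k\|\le\frac{C\,r^{2|k-1|}}{1-r^2},\qquad
\Big\|K-\sum_{n<2m}K^{(n)}\Big\|\le\frac{C\,r^{2m}}{1-r^2}. \tag{6}
$$

In particular, all channels other than the exciton and biexciton together contribute $O(r^4)$.

**Result B (optimality).** *Let $H$ be translation invariant, with an optically active isolated exciton band whose inverse mass tensor is nonsingular. There is $c_H>0$ such that, for all $T\ge1$ and $\theta>0$, some pump of area $\theta$ on a sufficiently large undoped sample gives*

$$
\|K^{(2)}\|\ge c_H\,\theta^2T^D . \tag{7}
$$

The exponent $D/2$ in Eq. (5) therefore cannot be lowered.

**Result C (any pump strength and doping).** *Let $\kappa=\exp[-C(1+JT)(1+gT)]$. For every admissible initial state, every $\theta>0$ and every $\Lambda$,*

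$$
\|K_k\|\le\kappa^{-1}(1+\kappa/\theta)^{-|k-1|},\qquad
\Big\|K-\sum_{n<2m}\omega_{n,m}K^{(n)}\Big\|\le\frac{w_0^{2m}}{\kappa(1-w_0^2)}. \tag{8}
$$

*Here $w_0=\tanh(\pi\theta/4\kappa)<1$. The weight $\omega_{n,m}\in[0,1]$ is the Taylor polynomial of degree $2m-1$ of $[(4\kappa/\pi\theta)\operatorname{artanh}w]^n$, evaluated at $w=w_0$.*

*For an undoped sample, with $H$ and $d$ given on $\mathbb Z^D$, each $K_{xy}(t,t')$ has a limit as $\Lambda\uparrow\mathbb Z^D$, at every pulse area.*

The proofs use evolution along a folded time contour,

$$
\mathcal V=\mathrm T\exp\Big[-i\int_0^S L(s)\,ds\Big],\qquad
L(s)=\sigma(s)H+\sum_x\left[f_x^+(s)c_x^\dagger+f_x^-(s)c_x\right]. \tag{9}
$$

The fields $f^\pm$ are independent and complex. The function $\sigma$ is piecewise constant with values $0,\pm1$. We require $t(s)=\int_0^s\sigma\in[0,T]$ and $\int_0^S|\sigma|\le4T$.

## III. Photoexcitation of the Undoped Semiconductor

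Divide the lattice into cubic *cells* of side

$$
\ell=\lceil C_0[1+(J+g)T]\rceil ,
$$

where $C_0\ge20D$ will be fixed below. Let $|\square-\square'|$ be the distance between two cells, in the maximum norm and in units of $\ell$. The *box* of a cell is the union of the $3^D$ cells at distance at most one from it. Define

$$
\|f\|_*=\max_\pm\int_0^S\sup_\square\|f^\pm(s)\|_{\ell^2(\square)}\,ds .
$$

We shall expand $\ln Z$, where $Z=\langle0|\mathcal V|0\rangle$, in clusters that visit finitely many cells. We shall prove that, for a constant $\rho_0>0$ depending only on $D$ and $p$,

$$
\sum_{\text{clusters visiting }\square}|\text{term of }\ln Z|\le1
\qquad\text{whenever }\|f\|_*\le\rho_0 . \tag{10}
$$

### A. Electron–hole loops

Expand $Z$ in $f$. A nonzero term has $n$ creation vertices and $n$ annihilation vertices. With independently integrated times it carries a factor $1/(n!)^2$.

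We evaluate this term in first quantization. Creation vertex $i$ appends a labeled electron $i$ and hole $i$ with wavefunction $\sum_xf_x^+\,\delta_x\otimes\delta_x$. Between vertices, the labeled particles evolve under $\sigma$ times the first-quantized form of $H$. An annihilation vertex contracts one electron and one hole with $\sum_xf_x^-\,\delta_x\otimes\delta_x$. We sum over the assignments of particles to annihilation vertices, with the two permutation signs. An assignment contributes zero if it removes a particle before creating it. Fermi statistics is contained exactly in this sum.

Label each annihilation vertex by the electron it removes, which cancels one factor $n!$. Vertex $i$ then removes electron $i$ and hole $\pi(i)$, with sign $\operatorname{sgn}\pi$. We call the cycles of $\pi$ *loops*. Grouping permutations by their cycles gives a factor $1/l!$ for $l$ loops, and a factor $(-1)^{j-1}/j$ for each loop of $j$ pairs.

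### B. Routes of the carriers

Split each creation vertex into a sum over cells. Assign a particle to its cell of birth until it first hops out of that cell's box. Then assign it to the cell in which it lands, and continue in the same way. We call each stage a *visit* and each change of cell an *exit*.

For fixed $n$, the Dyson series in the hopping converges absolutely. We group its terms by the cells visited and the exit times, and resum each group. During a visit, the particle then evolves with the Hermitian hopping matrix restricted to the box. At an exit there is one hopping insertion, of norm at most $2DJ|\sigma|$.

From now on a loop $\gamma$ includes these data, and $\int d\gamma$ denotes the sums and time integrals over them. Absorbing the cycle factors into the amplitudes, we have

$$
Z=\sum_{l\ge0}\frac1{l!}\int d\gamma_1\cdots d\gamma_l\;A(\gamma_1,\dots,\gamma_l). \tag{11}
$$

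Let $|\gamma|$ be the number of visits of $\gamma$. It equals the number of vertices plus the number of exits. Define $w(\gamma)$ as the product of the following factors, each taken at the time of its event:

- $\sup_\square\|f^+(s)\|_{\ell^2(\square)}$ for each creation;
- $3^{D/2}\sup_\square\|f^-(s)\|_{\ell^2(\square)}$ for each annihilation;
- $2DJ|\sigma(s)|\,e^{12DJT-\ell}$ for each exit.

Suppose that the interactions between different loops are multiplied by arbitrary real numbers, and that multiplication operators $M_j$ are inserted at arbitrary times. We claim that the resulting amplitude obeys

$$
|A|\le\prod_iw(\gamma_i)\prod_j\|M_j\|, \tag{12}
$$

where each $\|M_j\|$ is taken with the particles confined to their current boxes.

To prove this, multiply the labeled wavefunction by $\exp[\operatorname{dist}_\infty(x,\square)]$ for every particle whose current visit, to the cell $\square$, ends in an exit. We follow the $\ell^2$ norm of this weighted wavefunction.

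Real potentials commute with the weights and do not change the norm. Neither does the hopping of an unweighted particle. For a weighted particle, the conjugated hopping matrix has an anti-Hermitian part of norm at most $2DJ\sinh1\le3DJ$. Each weighted visit therefore increases the norm by at most $e^{12DJT}$.

A visit begins with weight one. An exit can occur only from the boundary of the box, where the weight is $e^\ell$. Removing that weight gains $e^{-\ell}$, which gives the exit factor in $w$.

A creation multiplies the norm by the norm of the appended wavefunction. An annihilation acts on two unweighted particles, and the Cauchy–Schwarz inequality on the electron's box gives its factor. Finally, each $M_j$ commutes with the weights. This proves Eq. (12).

The time integral of one exit factor is at most

$$
8DJT\,e^{12DJT-\ell}\le e^{20DJT-\ell}\le e^{-C_0}. \tag{13}
$$

### C. Interaction between loops

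At any instant, the charge distribution of a loop is a sum of at most $|\gamma|$ dipoles of length $O(\ell)$. To see this, mark a site in every cell. To each visit that has already begun, assign a starting point, namely the marked site of its cell. Assign it an endpoint as follows:

- the present position of the particle, if the visit is in progress;
- the marked site of the next cell, if the visit ended in an exit;
- the marked site of the annihilated electron's last cell, if the visit ended in annihilation.

Sum $\delta_{\rm end}-\delta_{\rm start}$ over the visits, weighted by the particle's charge. The terms telescope along each route. The terms at creations and annihilations cancel between electron and hole. What remains is the present charge distribution.

The last cells of an annihilated electron and hole are at distance at most two, since otherwise $A=0$. Each dipole therefore lies within two cells of the cell of its visit.

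Call two loops *far* if all their cells are at mutual distance at least ten, and *near* otherwise. For far loops, write each dipole as a sum of at most $3D\ell$ nearest-neighbor dipoles and apply Eq. (2). Their mutual interaction $V_{\gamma\gamma'}$ then satisfies

$$
\int_0^S|\sigma|\,\|V_{\gamma\gamma'}(s)\|\,ds
\le C\,gT\ell^{2-p}\sum_{\square\in\gamma}\sum_{\square'\in\gamma'}|\square-\square'|^{-p}. \tag{14}
$$

Cells are counted once for each visit. Since $p\ge3$, we have $gT\ell^{2-p}\le1$. We can thus choose $C_1$, independently of $C_0$, so that

$$
\eta(\gamma,\gamma')=C_1\sum_{\square\in\gamma}\sum_{\square'\in\gamma'}(1+|\square-\square'|)^{-p}
$$

bounds Eq. (14) for far loops and is at least 2 for near loops.

### D. Summation of the clusters

For a graph $G$ on the loops, let $A_G$ be the amplitude in which loops $i$ and $j$ interact only if $ij\in G$. Since the particles are labeled, $A_G$ factorizes over the connected components of $G$. So does

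$$
u_G=\sum_{G'\subset G}(-1)^{|G\setminus G'|}A_{G'} .
$$

Also $\sum_Gu_G=A$. By the exponential formula, the formal series for $\ln Z$ is Eq. (11) with $l\ge1$ and with $A$ replaced by $A^c=\sum_{G\text{ connected}}u_G$.

Fix an order of the edges and map each connected graph to its minimal spanning tree $\mathcal T$. The graphs mapped to $\mathcal T$ form an interval $\mathcal T\subset G\subset\mathcal T^+$. Here $\mathcal T^+$ adds every edge that comes later than all edges on the tree path between its ends. Summing over this interval gives

$$
A^c=\sum_{\mathcal T}\ \sum_{G'\subset\mathcal T}(-1)^{|\mathcal T\setminus G'|}A_{G'\cup(\mathcal T^+\setminus\mathcal T)} .
$$

There is one finite difference for each edge of $\mathcal T$. For a near edge we bound its two terms separately. For a far edge we write the difference as the integral of a derivative with respect to that edge's coupling, from 0 to 1. Duhamel's formula then inserts $-i\sigma V_{\gamma_i\gamma_j}$ once. All remaining couplings are real, so Eqs. (12) and (14) give

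$$
|A^c|\le\prod_iw(\gamma_i)\sum_{\mathcal T}\prod_{ij\in\mathcal T}\eta(\gamma_i,\gamma_j). \tag{15}
$$

Because $p>D$, the sum $B=C_1\sum_{\square'}(1+|\square-\square'|)^{-p}$ is finite.

A loop with $j$ visits is a cyclic sequence of cells, with successive distances at most two, cut into routes. There are at most $j\,5^{Dj}2^j$ such loops with a marked visit to a given cell. By Eq. (13), the time integrals of each are at most $\xi^j$, where

$$
\xi=\max(3^{D/2}\rho_0,\,e^{-C_0}).
$$

Let $n_\square(\gamma)$ count the visits of $\gamma$ to $\square$. For small enough $\rho_0$ and large enough $C_0$,

$$
\int d\gamma\;w(\gamma)\,n_\square(\gamma)\,e^{|\gamma|}
\le\sum_{j\ge2}j\,(2e\,5^D\xi)^j\le\min(1,B^{-1}). \tag{16}
$$

Let $R_h(\gamma)$ be the sum of the weights in Eq. (15) over trees of height at most $h$ rooted at $\gamma$. We omit $w(\gamma)$ and include the factor $1/(l-1)!$. Then $R_0=1$ and

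$$
R_{h+1}(\gamma)=\exp\int d\gamma'\,\eta(\gamma,\gamma')\,w(\gamma')\,R_h(\gamma').
$$

Equation (16) gives $R_h(\gamma)\le e^{|\gamma|}$ by induction. Rooting each cluster at a loop that visits $\square$ and using Eq. (16) again proves Eq. (10).

In finite volume the cluster series therefore converges absolutely and uniformly for $\|f\|_*\le\rho_0$. Its exponential has the same Taylor series as $Z$, so it is an analytic branch of $\ln Z$.

## IV. Photoexcitation by a Strong Pump

We now drop the smallness of the field and work with operator norms, so that the initial state plays no role. Define

$$
\nu(s)=\tfrac12\max_x|f_x^+(s)-f_x^-(s)^*| ,
$$

which vanishes for a physical field of any strength. Let $c^\sharp$ denote either $c$ or $c^\dagger$. We shall prove that, with $M=C(1+gT)$,

$$
\|\mathcal V^{-1}c_y^\sharp\,\mathcal V\|\le2
\qquad\text{whenever }\int_0^S\nu\,ds\le\kappa_0:=\frac{e^{-16JMT}}{8M}. \tag{17}
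$$

### A. Separation of the Coulomb phases

Attach to each site a rotor with integer variable $Q_x$ and unitary raising operator $R_x$. Replace

$$
a_x^\dagger\to a_x^\dagger R_x^{-1},\qquad b_x^\dagger\to b_x^\dagger R_x,
$$

and replace the interaction by $V=\frac12\sum v(x-y)Q_xQ_y$. The operators $c_x$ are unchanged. The subspace $Q_x=q_x$ is invariant and carries the original dynamics. It is therefore enough to prove Eq. (17) in the enlarged space.

Pass to the interaction picture with respect to $\sigma V$, the on-site energies and the Hermitian part of the field term. The corresponding propagator is $e^{-it(s)V}$ times a product of even single-site fermion unitaries. This removes the physical pump without enlarging the support of any fermion operator.

Let a label $\alpha$ specify a site or an oriented bond $(x,y)$, together with an even Majorana monomial $m_\alpha$ on it. Put $\delta_\alpha=0$ for a site and $\delta_\alpha=\delta_x-\delta_y$ for a bond. Define the unitaries

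$$
u_\alpha(t)=m_\alpha\,e^{itV}R^{\delta_\alpha}e^{-itV}
=m_\alpha R^{\delta_\alpha}\exp\left[it\left(\delta_\alpha\cdot vQ+\tfrac12\delta_\alpha\cdot v\delta_\alpha\right)\right].
$$

The remaining generator is $L_1+iL_2$, with $L_1$ and $L_2$ Hermitian. The hopping gives $L_1$, and the non-Hermitian part of the field gives $L_2$. Both are linear combinations of the $u_\beta(t(s))$. A Majorana coefficient of an operator cannot exceed its norm, so the coefficients are bounded by $2J|\sigma|$ in $L_1$ and by $\nu$ in $L_2$.

These unitaries commute up to a number:

$$
u_\alpha(t)u_\beta(t')u_\alpha(t)^{-1}=\chi_{\alpha\beta}\,u_\beta(t'),\qquad
\chi_{\alpha\beta}=\pm e^{i(t-t')\delta_\alpha\cdot v\delta_\beta}.
$$

The minus sign can occur only if the two labels share a site. Hence

$$
|\chi_{\alpha\beta}-1|\le\mu_{\alpha\beta}:=2\cdot\mathbf 1[\alpha,\beta\text{ share a site}]+T|\delta_\alpha\cdot v\delta_\beta| .
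$$

The last term is a second difference of $v$. By Eq. (2) we can choose $M=C(1+gT)$ with $\sum_\alpha\mu_{\alpha\beta}\le M$ for all $\beta$. We also take $M\ge2n_0$, where $n_0$ bounds the number of labels that contain a given site.

### B. Growth of nested commutators

Let $\Theta_\alpha$ be conjugation by $u_\alpha$, and let $\Delta_\alpha=\Theta_\alpha-1$. The maps $\Theta_\alpha$ are isometries and commute with one another, whatever their time arguments. They satisfy

$$
\Delta_\alpha[u_\beta,X]=\big[u_\beta,\ \Delta_\alpha X+(\chi_{\alpha\beta}-1)\Theta_\alpha X\big],\qquad
\|[u_\beta,X]\|=\|\Delta_\beta X\| . \tag{18}
$$

Run the contour backward, with parameter $\tau=S-s$. The operator in Eq. (17) is $X(S)$, where

$$
\partial_\tau X=i[L_1+iL_2,X].
$$

The initial value $X(0)$ is an even fermion operator of norm one on site $y$. Define

$$
N_{\alpha_1\dots\alpha_j}(\tau)=\sup_{t_i\in[0,T]}\|\Delta_{\alpha_1}(t_1)\cdots\Delta_{\alpha_j}(t_j)X(\tau)\|,
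$$

$$
F(z,\tau)=\sum_{j\ge0}\frac{z^j}{j!}\sum_{\alpha_1,\dots,\alpha_j}N_{\alpha_1\dots\alpha_j}(\tau).
$$

In finite volume $F$ is entire in $z$ and absolutely continuous in $\tau$. Only labels containing $y$ contribute at $\tau=0$, so $F(z,0)\le e^{2n_0z}$ for $z\ge0$.

Apply $\Delta_{\alpha_1}\cdots\Delta_{\alpha_j}$ to the equation for $X$ and use Eq. (18). Each resulting term has a set $I$ of positions that supply a factor $\chi-1$. For $L_1$, the terms with $I=\varnothing$ add up to a commutator with a Hermitian operator, which does not change the norm.

Every other term is bounded by the modulus of the coefficient of $u_\beta$ times

$$
\Big(\prod_{i\in I}\mu_{\alpha_i\beta}\Big)\,N_{(\alpha_i)_{i\notin I},\,\beta}.
$$

In $F$, the sum over the labels in $I$ gives at most $(Mz)^{|I|}/|I|!$. The sum over $\beta$ and the remaining labels gives $\partial_zF$. For $z\ge0$ and almost every $\tau$, it follows that

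$$
\partial_\tau F\le\left[2J|\sigma|(e^{Mz}-1)+\nu e^{Mz}\right]\partial_zF . \tag{19}
$$

Let $z(\tau)$ solve

$$
-\dot z=4JM|\sigma|z+2\nu,\qquad z(0)=\frac1{4M}.
$$

Then $z(\tau)\ge z(0)e^{-16JMT}-2\int\nu$, which is nonnegative under the hypothesis of Eq. (17). Thus $0\le Mz\le1/4$ throughout, and $-\dot z$ is at least the bracket in Eq. (19). Hence $F(z(\tau),\tau)$ does not increase, and

$$
\|X(S)\|\le F(z(S),S)\le e^{1/4}<2 .
$$

This proves Eq. (17).

## V. Pump–Probe Polarization

### A. Response to complex pump fields

Replace $(d,d^*)$ by an independent pair $\mathbf d=(d^+,d^-)$. Let $c_x^\sharp(t;\mathbf d)=U_{\mathbf d}(t)^{-1}c_x^\sharp U_{\mathbf d}(t)$, and introduce

$$
\mathcal K_{xy}(\mathbf d,\mathbf d')=\langle[c_x(t;\mathbf d),\,c_y^\sharp(t';\mathbf d')]\rangle .
$$

In finite volume this is entire in both fields. For test functions $h$ and $h'$, put

$$
Y=\sum_xh_xc_x(t;\mathbf d),\qquad Y'=\sum_yh'_yc_y^\sharp(t';\mathbf d').
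$$

**Undoped sample.** The product $e^{-i\mu Y}e^{-i\mu'Y'}$ has the form of Eq. (9), with four time branches and two unit intervals on which $\sigma=0$. Assume that:

- all components of $\mathbf d$ and $\mathbf d'$ have area at most $\rho_0/(8\ell^{D/2})$;
- $h$ has $\ell^2$ norm at most one in every cell;
- $h'$ has $\ell^2$ norm at most one and is supported in a single cell.

Then $\|f\|_*\le\rho_0$ for $|\mu|,|\mu'|\le\rho_0/4$.

Only clusters that visit one of the $3^D$ cells around the support of $h'$ depend on $\mu'$. By Eq. (10) and Cauchy's estimate,

$$
|\partial_\mu\partial_{\mu'}\ln Z|_{\mu=\mu'=0}\le16\cdot3^D\rho_0^{-2}.
$$

This derivative equals $-\langle YY'\rangle+\langle Y\rangle\langle Y'\rangle$. The same bound holds for the opposite order of the exponentials. Subtracting gives $|\langle[Y,Y']\rangle|\le C$.

Thus $\mathcal K$ is bounded on the space with norm $\sum_\square\|\cdot\|_{\ell^2(\square)}$. Exchanging the assumptions on $h$ and $h'$ shows that it is bounded for the norm $\sup_\square\|\cdot\|_{\ell^2(\square)}$. The Riesz–Thorin theorem then gives, with a suitable $c$ in Eq. (5),

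$$
\|\mathcal K(\mathbf d,\mathbf d')\|\le C\qquad\text{if all areas are at most }\theta_c . \tag{20}
$$

**Arbitrary state.** Put $\nu(\mathbf d)=\frac12\int_0^T\max_x|d_x^+-d_x^{-*}|\,dt$. Choose the constant in Result C so that $\kappa\le\kappa_0/4$. The operator $e^{i\mu Y}c_y^\sharp(t';\mathbf d')e^{-i\mu Y}$ equals $\mathcal V^{-1}c_y^\sharp\mathcal V$ for $\mathcal V=U_{\mathbf d'}(t')e^{-i\mu Y}$. If $|h_x|\le1$, this contour has

$$
\int\nu\le2\nu(\mathbf d)+\nu(\mathbf d')+|\mu|/2 .
$$

When $\nu(\mathbf d),\nu(\mathbf d')\le\kappa$, Eq. (17) applies for $|\mu|\le2\kappa$. Cauchy's estimate at $\mu=0$, with a suitable choice of the phases of $h$, gives $\sum_x|\mathcal K_{xy}|\le1/\kappa$. Exchanging the two operators bounds the row sums in the same way. Hence

$$
\|\mathcal K(\mathbf d,\mathbf d')\|\le1/\kappa\qquad\text{if }\nu(\mathbf d),\nu(\mathbf d')\le\kappa . \tag{21}
$$

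### B. Multi-pair channels

Take $c^\sharp=c^\dagger$, $\mathbf d=(d,d^*)$ and $\mathbf d_\zeta=(\zeta d,\zeta^{-1}d^*)$. Since $H$ conserves $N$,

$$
\zeta^Nc_y^\dagger(t';\lambda\mathbf d)\,\zeta^{-N}=\zeta\,c_y^\dagger(t';\lambda\mathbf d_\zeta).
$$

The orders and channels are therefore generated by

$$
\mathcal K(\lambda\mathbf d,\lambda\mathbf d_\zeta)=\sum_{n,k}\lambda^n\zeta^{k-1}K_k^{(n)} . \tag{22}
$$

For an undoped sample, Eq. (20) applies on $|\lambda|=1/r$, $|\zeta|=1$. Cauchy's estimate bounds both $\|K^{(n)}\|$ and $\|K_k^{(n)}\|$ by $Cr^n$.

Each pump vertex changes $N$ by one. The part of $c^\dagger(t')$ that raises $N$ by $k$ thus needs at least $|k-1|$ vertices. It is paired with the part of $c(t)$ that lowers $N$ by $k$, which needs as many. Hence $K_k^{(n)}=0$ unless $n$ is even and $n\ge2|k-1|$. Summing the geometric series proves Result A.

For an arbitrary state, set $\lambda=1$. Then $\nu(\mathbf d)=0$ and $\nu(\mathbf d_\zeta)=\theta\,\big|\sinh\ln|\zeta|\big|$. Equation (21) therefore applies on the circles $|\zeta|=(1+\kappa/\theta)^{\pm1}$. Cauchy's estimate in Eq. (22) gives the first inequality of Eq. (8).

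### C. Resummation for strong pumps

Let $K(\lambda)=\mathcal K(\lambda\mathbf d,\lambda\mathbf d)$. Since $\nu(\lambda\mathbf d)=\theta|\operatorname{Im}\lambda|$, this function is bounded by $1/\kappa$ in the whole strip $|\operatorname{Im}\lambda|<\kappa/\theta$. The map

$$
\lambda(w)=\frac{4\kappa}{\pi\theta}\operatorname{artanh}w
$$

sends the unit disk onto that strip, and $\lambda(w_0)=1$.

The function $K(\lambda(w))$ is even in $w$, and its Taylor coefficients have norm at most $1/\kappa$. Truncating it below degree $2m$ and evaluating at $w_0$ gives the second inequality of Eq. (8). The Taylor coefficients of $\lambda(w)^n$ are nonnegative and $\lambda(w_0)^n=1$, so $0\le\omega_{n,m}\le1$.

It remains to take the thermodynamic limit for an undoped sample. A cluster amplitude is independent of $\Lambda$ once $\Lambda$ contains all its boxes. By Eqs. (15) and (16) and dominated convergence, each $K^{(n)}_{xy}$ has a limit. Since Eq. (8) is uniform in $\Lambda$, so does $K_{xy}$. This completes the proof of Result C.

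### D. Optimality of the expansion parameter

The precise hypothesis of Result B is the following. For total momentum $\mathbf Q$ in some open set, the one-pair Hamiltonian has a simple isolated eigenvalue $E(\mathbf Q)$ with nonsingular Hessian. Its eigenfunction $\phi_{\mathbf Q}$ does not vanish at zero *e–h* separation.

This holds near $\mathbf Q=0$ for $D\le2$, uniform negative hoppings $t_e,t_h$, and a positive $v$ that tends to zero. In these dimensions the attraction always binds. The lowest state is simple and positive by the Perron–Frobenius theorem. Its energy depends on $\mathbf Q$ only through the quantities $|t_e+t_he^{iQ_j}|$, and has a negative derivative in each, so the Hessian is positive.

On the infinite lattice, let $\beta$ be an exciton wave packet with a smooth amplitude supported in a small part of this open set. Define

$$
G_x=\langle\beta|e^{-iHT}c_x^\dagger|0\rangle .
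$$

By Plancherel's theorem, $\|G\|_2$ is positive and independent of $T$. Stationary phase gives $\|G\|_\infty\le C_HT^{-D/2}$. Hence

$$
\|G\|_1\ge\|G\|_2^2/\|G\|_\infty\ge c_HT^{D/2}.
$$

Apply a short pulse at $t=0$ on a large finite set of sites, with area $\theta$ and with the phase of $G_x^*$. The first-order state $\psi$ at time $T$ then obeys $|\langle\beta|\psi\rangle|\ge c_H\theta T^{D/2}$.

Let $\beta_y$ and $\psi_y$ be the components with the hole at $y$. Smoothness in $\mathbf Q$ gives $\sum_y\|\beta_y\|<\infty$. Some site $y$ must therefore have $\|\psi_y\|^2\ge c_H\theta^2T^D$. By continuity this remains true, with a smaller $c_H$, on a large finite $\Lambda$.

The quantity $\|\psi_y\|^2$ is the second-order hole density at $y$. The second-order electron density is also nonnegative, and

$$
K_{yy}(T,T)=1-\langle a_y^\dagger a_y\rangle_T-\langle b_y^\dagger b_y\rangle_T .
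$$

This proves Eq. (7).

The exact value of $K_{yy}(T,T)$ lies in $[-1,1]$. For this pump, the second-order approximation is thus wrong by at least $c_H\theta^2T^D-2$, however small $\theta$ is. Physically, the pump focuses excitons from a region of linear size proportional to $T$ onto a few sites.

## VI. Four-Wave-Mixing Polarization

Equations (20) and (21) were proved for both choices of $c^\sharp$, so they apply to $\tilde K$. Define $\tilde K_k$ by keeping the part of $c_y(t')$ that raises $N$ by $k$. Equation (22) then holds with $\zeta^{k+1}$ in place of $\zeta^{k-1}$, and the selection rule becomes $n\ge|k-1|+|k+1|$. For an undoped sample with $r<1$,

$$
\|\tilde K_k\|\le\frac{C\,r^{2|k|}}{1-r^2}\quad(k\ne0),\qquad \tilde K_0=0 .
$$

The channels $k=\pm1$ contain the third-order wave-mixing signal, and all others together are $O(r^4)$. The truncation and resummation bounds in Eqs. (6) and (8) hold unchanged for $\tilde K$, and so does the existence of the thermodynamic limit. The channel bound in Eq. (8) holds with $|k+1|$ in place of $|k-1|$.

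We close by relating the derivation to earlier methods. The loop representation is a real-time analogue of Ginibre's expansion for equilibrium quantum gases [12]. The reduction of neutral clusters to dipoles is familiar from equilibrium Coulomb systems [13]. The exponential weights are those of Combes and Thomas [14], the partition of connected graphs follows Penrose [15], and the summation criterion is of Kotecký–Preiss type [16]. A cluster expansion on trajectories is also known for classical hard spheres [17].

The rotors of Section IV are those of the slave-rotor representation [18]. Removing the norm-preserving term there is the basic step of Lieb–Robinson estimates [6–8]. Conformal resummation is standard [19].

Two steps are specific to the present problem. The first is the coarse-grained loop bound, Eqs. (12)–(15), which handles the Coulomb tail without a cost exponential in $T$. The second is Eq. (19), which controls nested commutators of all orders using only second differences of the potential.

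## VII. Conclusions

We have extended the dressed linear response of Ref. 1 to all orders and bounded its remainder uniformly in the sample size. In an undoped quantum well with unscreened Coulomb interactions, a calculation with at most $m$ pairs is accurate to order $\{C\theta[1+(J+g)T]\}^{2m}$. At larger pulse areas the same few-pair quantities still determine the exact signal, through Eq. (8). That equation also holds in the presence of a Fermi sea.

The results have four limitations. They concern lattice models in the rotating-wave approximation, and the constants depend on the bandwidth. The optimality in Result B refers to bounds valid for all pump profiles, and a uniform pump may allow a longer time window. The guaranteed rate of the strong-pump resummation is very slow at long times, and we do not claim that it is sharp. Finally, for the unscreened potential in three dimensions the sum $B$ diverges logarithmically with the sample size, so that case is not covered uniformly.
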